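\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spec}{\hat{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\st}{\colon\,}

\title{A superpolynomial gap between parity and\\ strong parity edge-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walk in an edge-colored graph is a \emph{parity walk} if it uses every color
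an even number of times.  Let $p(G)$ be the least number of colors in an
edge-coloring of $G$ under which no path is a parity walk, and let $\spec(G)$
be the least number under which no open walk is a parity walk.  Bunde, Milans,
West, and Wu asked how large $\spec(G)$ can be when $p(G)=k$.  The best
previous construction has $\spec(G)=\Omega(k\log k)$.

We prove that no polynomial or quasipolynomial in $p(G)$ bounds $\spec(G)$.
The main step shows that a graph of moderate order containing all Cayley
graphs of $\FF_2^d$ with small degree must have very large degree.  Our
results are the following.
(1)~For all large $k$, some bipartite graph with maximum degree $3$ has
$p(G)=k$ and $\log_2\log_2\spec(G)\ge\frac12\sqrt{\log_2 k}$.
(2)~For all large $n$, some connected $n$-vertex bipartite graph has
$p(G)\le(\log n)^{O(\log\log n)}$ and $\spec(G)>\sqrt n/5$.
(3)~Planar graphs admit no such gap: with $n$ vertices and maximum degree $D$
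they satisfy $\spec(G)\le D^{O(1)}\log^2n$, and for $D=3$ the maximum of
$\spec(G)$ is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

Given a coloring of the edges of a graph $G$, a \emph{parity walk} is a walk
that traverses edges of each color an even number of times.  The coloring is a
\emph{parity edge-coloring (pec)} if no nontrivial path is a parity walk.  It
is a \emph{strong parity edge-coloring (spec)} if every parity walk ends where
it starts.  We write $p(G)$ and $\spec(G)$ for the fewest colors in a pec and
in a spec of $G$, respectively.  Both parameters are due to Bunde, Milans,
West, and Wu~\cite{BMWW,BMWW2}.  They are monotone under taking subgraphs, and
\[
\Delta(G)\le p(G)\le\spec(G),
\]
where $\Delta(G)$ is the maximum degree.  With $\lg$ denoting $\log_2$, a
connected $n$-vertex graph has $p(G)\ge\CL{\lg n}$, and paths attain this
bound~\cite{BMWW}.

Specs have an algebraic description.  By a \emph{labeling} of $G$ we mean an
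injection $F$ from $V(G)$ into a vector space over $\FF_2$.  The
\emph{colors} of $F$ are the vectors $F(u)+F(v)$ for $uv\in E(G)$.  Assigning
these vectors to the edges produces a spec, since their sum along a $u,v$-walk
is $F(u)+F(v)$.  Bradshaw, Norin, and West showed that no spec does better.

\begin{theorem}[\cite{BNW}]\label{thm:canon}
If $G$ is connected, then $\spec(G)$ is the least number of colors of a
labeling of $G$.
\end{theorem}

No comparable description of pecs is known, so one would like to know how
much is lost in passing from paths to walks.

\begin{question}[\cite{BMWW}]\label{q:gap}
Among graphs with $p(G)=k$, how large can $\spec(G)$ be?
\end{question}

Each component of such a graph has at most $2^k$ vertices and hence has a
labeling in $\FF_2^k$.  Thus $\spec(G)\le2^k-1$.  The known lower bounds have
been far smaller.  It was conjectured in~\cite{BMWW} that the two parameters
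agree on bipartite graphs.  Bradshaw, Norin, and West~\cite{BNW} refuted this
using bipartite graphs with $p(G)\le2k+o(k)$ and
$\spec(G)\ge(\frac13-o(1))k\ln k$.  Their result left open even whether
$\spec(G)\le p(G)^{1+o(1)}$ for all $G$.  Our main theorem shows that the gap
can be much larger.

\begin{theorem}\label{thm:main}
For every sufficiently large $k$, there is a bipartite graph $G$ with maximum
degree $3$ such that
\[
p(G)=k\qquad\text{and}\qquad \spec(G)\ge 2^{2^{\frac12\sqrt{\lg k}}}.
\]
\end{theorem}

\noindent
This lower bound eventually exceeds $2^{(\lg k)^C}$, for every constant $C$.

The gap is also large in terms of the number of vertices.  Every $n$-vertex
graph satisfies $\spec(G)<2n$, and we show that $\spec(G)$ can be polynomial in
$n$ while $p(G)$ is nearly polylogarithmic.

\begin{theorem}\label{thm:order}
For every sufficiently large $n$, there is a connected bipartite graph $G$
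with $n$ vertices such that $p(G)\le(\lg n)^{4\lg\lg n}$ and
$\spec(G)>\sqrt n/5$.
\end{theorem}

As in~\cite{BNW}, our graphs consist of pieces joined by cut-edges, so that a
pec can use one palette on all the pieces.  In contrast, a labeling with few
colors must embed all the pieces in one Cayley graph of small degree.  We will
see that this is impossible when the pieces are themselves suitable Cayley
graphs, and that the algebraic structure of the target is not the obstruction.
Here a \emph{Cayley graph} of $\FF_2^d$ has vertex set $\FF_2^d$, with $x$
adjacent to $x+t$ for each $t$ in a specified set of nonzero vectors.

\begin{theorem}\label{thm:universal}
Let $d$ be sufficiently large, and let $H$ be a graph with at most $2^{5d}$
vertices.  If $H$ contains every Cayley graph of $\FF_2^d$ with degree at most
$d^{4\lg d}$, then $\Delta(H)\ge2^{d-1}$.
\end{theorem}

\noindent
The conclusion is sharp within a factor of $2$, as shown by $K_{2^d}$.

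Lower bounds of this type are usually proved by counting.  For example, Alon,
Benjamini, Zakharov, and Zhukovskii~\cite{ABZZ} showed that random regular
graphs need many distinct sums along their edges in every abelian group.  A
direct count fails for us, because there are at most $2^{qd}$ Cayley graphs of
degree $q$, while the number of injections from $\FF_2^d$ to $V(H)$ is doubly
exponential in $d$.  We instead build the generators in $\CL{\lg d}$ levels,
arranged so that the count at each level involves only a few values of the
embedding.  The recursion and the way we unwind it are borrowed from the
pseudorandom generator of Impagliazzo, Nisan, and Wigderson~\cite{INW}, with
expanders replaced by random samples chosen after $H$ is fixed.  Hoza, Pyne,
and Vadhan~\cite{HPV} found that this generator can succeed where a uniformly
random choice fails.  To defeat all targets at once we use many independent
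random pieces, an idea used for universal graphs by Hatami and
Hatami~\cite{HH}.

It is natural to ask where such gaps cannot occur.  Bradshaw, Norin, and
West~\cite{BNW} asked for the largest value of $\spec(G)$ on planar graphs with
given order and maximum degree.  We determine its order of magnitude for degree
$3$, and we come within a factor $O(\lg n)$ for every fixed degree.

\begin{theorem}\label{thm:planar}
There is a constant $C$ such that every $n$-vertex planar graph $G$ with
maximum degree $D\ge2$ satisfies $\spec(G)\le D^C\lg^2n$.  If $D\le3$, then
$\spec(G)\le C\lg n$.
\end{theorem}

\noindent
Since $D$ and $\lg n$ are at most $p(G)$ when $G$ is connected, it follows that
$\spec(G)\le p(G)^{O(1)}$ for planar graphs.

We do not determine the exact rate of growth in Question~\ref{q:gap}.  Our
construction loses a factor polynomial in $d$ at each of its levels, and we
expect that this loss is avoidable.

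\begin{conjecture}
The maximum of $\spec(G)$ over graphs with $p(G)=k$ is $2^{\Omega(k)}$.
\end{conjecture}

\section{Cayley graphs that avoid a given host}\label{sec:host}

In this section we prove a probabilistic form of Theorem~\ref{thm:universal}.
Fix an integer $d\ge2$, and write $[q]$ for $\{1,\ldots,q\}$.  To accommodate
bipartite graphs, we work with relations and with pairs of maps.

\begin{definition}
Let $\Omega$ be a set of size at most $2^{5d}$.  A \emph{host} on $\Omega$ is a
set $\Gamma\subseteq\Omega\times\Omega$ such that each element of $\Omega$ is
the first entry of at most $2^{d-1}$ pairs in $\Gamma$.  A list $T$ of vectors
in $\FF_2^d$ \emph{fits} $\Gamma$ if there are injections
$f,g\st\FF_2^d\to\Omega$ such that $(f(x),g(x+t))\in\Gamma$ for every
$x\in\FF_2^d$ and every entry $t$ of $T$.
\end{definition}

We next describe a random list whose distribution depends only on $d$.

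\begin{construction}\label{con:list}
Let $h=\CL{\lg d}$, let $\eps=2^{-h-1}$, and let $K=10d/\eps^2$.  For
$0\le i\le h$, set $q_i=2K^i$.  We define a list $T_i$ of $q_i$ binary words,
each of length $2^i$.  Begin with $T_0=(0,1)$.  For $i\ge1$, let $E_i$ be a list
of $q_i$ pairs chosen uniformly and independently from $[q_{i-1}]^2$.  For each
entry $(a,b)$ of $E_i$, put into $T_i$ the concatenation of the $a$th and $b$th
words of $T_{i-1}$.  Repeated entries are retained.

For a word $z$ of length $2^h$, let $\bar z$ be the vector in $\FF_2^d$ formed
by its first $d$ bits.  Let $T$ be the list of the vectors $\bar z$ for $z$ in
$T_h$, and let $q=q_h$ be its length.  Since $K<160d^3$, we have
\begin{equation}\label{eq:length}
\lg q\le(3+o(1))(\lg d)^2
\end{equation}
as $d\to\infty$.
\end{construction}

We want each $E_i$ to resemble the set of all pairs, as far as the host can
detect.

\begin{definition}
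Given a host $\Gamma$ on $\Omega$, the list $E_i$ is \emph{faithful} if for all
maps $\alpha,\beta\st[q_{i-1}]\to\Omega$,
\[
\Pr_{(a,b)\in E_i}\bigl[(\alpha(a),\beta(b))\in\Gamma\bigr]
\le \Pr_{(a,b)\in[q_{i-1}]^2}\bigl[(\alpha(a),\beta(b))\in\Gamma\bigr]+\eps.
\]
On each side the pair $(a,b)$ is chosen uniformly, counting multiplicity on the
left.
\end{definition}

\begin{lemma}\label{lem:faithful}
For each host $\Gamma$, the probability that some list among $E_1,\ldots,E_h$
is not faithful is at most $2^{-10d}$.
\end{lemma}
\begin{proof}
Fix $i$, $\alpha$, and $\beta$.  The left side in the definition is the average
of $q_i$ independent indicator variables, and the probability on the right is
their common mean.  By Hoeffding's inequality~\cite{Hoe}, the average exceeds
the mean by more than $\eps$ with probability at most $\exp(-2\eps^2q_i)$,
which equals $\exp(-20dq_{i-1})$.

There are at most $2^{10dq_{i-1}}$ choices for $(\alpha,\beta)$.  Hence $E_i$
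fails to be faithful with probability at most $2^{-10dq_{i-1}}$.  Since
$q_{i-1}\ge2$, summing over $i$ yields at most $h2^{-20d}$, which is less than
$2^{-10d}$.
\end{proof}

An embedding may depend on all the random choices.  This causes no difficulty,
because faithfulness is a statement about every pair of maps.

\begin{lemma}\label{lem:hybrid}
If $E_1,\ldots,E_h$ are all faithful for a host $\Gamma$, then $T$ does not fit
$\Gamma$.
\end{lemma}
\begin{proof}
Regard the lists as fixed, and suppose that $T$ fits $\Gamma$ using $f$ and
$g$.  We consider random words $z$ of length $2^h$ obtained by concatenating
independent \emph{blocks}, where each block is a uniformly random entry of a
specified list $T_i$.  The \emph{score} of such a random word is
\[
\Pr\bigl[(f(x),g(x+\bar z))\in\Gamma\bigr],
\]
where $x$ is uniform on $\FF_2^d$ and independent of $z$.  When $z$ is a single
block from $T_h$, the score is $1$.

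To \emph{split} a block from $T_i$ with $i\ge1$, replace it with two
independent blocks from $T_{i-1}$.  We claim that splitting a block reduces the
score by at most $\eps$.  Both before and after the split, the positions of the
block hold the $a$th and $b$th words of $T_{i-1}$, for some random pair
$(a,b)$.  This pair is uniform on $E_i$ before the split and uniform on
$[q_{i-1}]^2$ after it.  In both cases
\[
\bar z=u_a+v_b+w,
\]
where $u_a$ is the contribution from the first half of the block, $v_b$ is the
contribution from the second half, and $w$ is the contribution from the other
blocks.  The vector $w$ is independent of $(a,b)$, and the split does not
change its distribution.

Since $x$ is uniform and independent of $(a,b,w)$, we may replace $x$ with
$x+u_a$.  Thus in both cases the score equals
\[
\Pr\bigl[(f(x+u_a),\,g(x+v_b+w))\in\Gamma\bigr].
\]
Condition on $x$ and $w$, and let $\alpha(a)=f(x+u_a)$ and
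$\beta(b)=g(x+v_b+w)$.  Since $E_i$ is faithful, the conditional probability
drops by at most $\eps$ under the split.  Averaging over $x$ and $w$ proves the
claim.

Starting from one block, after $2^h-1$ splits we have $2^h$ independent blocks
from $T_0$.  The score is then at least $1-(2^h-1)\eps$, which exceeds
$\frac12$.  However, $\bar z$ is now uniform on $\FF_2^d$.  For each $x$, the
element $g(x+\bar z)$ is therefore uniform on a set of $2^d$ elements of
$\Omega$.  At most $2^{d-1}$ of them form a pair of $\Gamma$ with first entry
$f(x)$, so the score is at most $\frac12$.  This is a contradiction.
\end{proof}

Together, the two lemmas yield the statement we need.

\begin{corollary}\label{cor:fit}
For each host $\Gamma$, the list $T$ of Construction~\ref{con:list} fits
$\Gamma$ with probability at most $2^{-10d}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
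Suppose that $\Delta(H)<2^{d-1}$.  The ordered pairs of equal or adjacent
vertices of $H$ form a host $\Gamma$.  By Corollary~\ref{cor:fit}, some list $T$
of length $q$ does not fit $\Gamma$.  By~\eqref{eq:length}, the nonzero entries
of $T$ define a Cayley graph with degree at most $d^{4\lg d}$.  If this graph
embeds in $H$, then using the embedding for both $f$ and $g$ shows that $T$
fits $\Gamma$.
\end{proof}

\section{Graphs with small $p(G)$ and large $\spec(G)$}\label{sec:gap}

We now assemble many Cayley graphs into one graph.  The upper bound on $p(G)$
comes from reusing colors across cut-edges, as in~\cite{BMWW,BNW}.

\begin{lemma}\label{lem:chain}
Form $G$ from disjoint graphs $G_1,\ldots,G_m$ and a path $P$ with at least $m$
vertices by adding, for each $i$, one edge joining the $i$th vertex of $P$ to a
vertex of $G_i$.  If $p(G_i)\le a$ for all $i$, then
$p(G)\le a+1+\CL{\lg|V(P)|}$.
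\end{lemma}
\begin{proof}
Give each $G_i$ a pec using the same $a$ colors.  Give $P$ a pec using
$\CL{\lg|V(P)|}$ other colors, and put one more color on all the added edges.

Consider a nontrivial path $Q$ in $G$.  If $Q$ uses edges of $P$, then they form
a subpath of $P$, on which some color reserved for $P$ appears an odd number of
times.  Otherwise, $Q$ uses exactly one added edge or lies in some $G_i$.  In
each case $Q$ is not a parity walk.
\end{proof}

A labeling may use a space of large dimension, but a random projection makes
the space small enough to serve as a host.

\begin{lemma}\label{lem:project}
If $G$ is a connected $n$-vertex graph with $\binom n2<2^{5d}$, then $G$ has a
labeling in $\FF_2^{5d}$ with at most $\spec(G)$ colors.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:canon}, $G$ has a labeling $F$ with $\spec(G)$ colors.
Compose $F$ with a uniformly random linear map from the span of its image to
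$\FF_2^{5d}$.  This does not increase the number of colors.  Any two vertices
receive the same vector with probability $2^{-5d}$, so with positive
probability the composition is injective.
\end{proof}

For $S\subseteq\FF_2^{5d}$ and $j\ge1$, let $\Gamma_{S,j}$ be the set of pairs
$(\omega,\omega')$ of vectors in $\FF_2^{5d}$ such that $\omega+\omega'$ is a sum
of $j$ members of $S$, with repetition allowed.  This is a host when
$|S|^j\le2^{d-1}$.

\begin{lemma}\label{lem:lists}
If $m$ and $j$ are positive integers with $m^j\le2^{d-1}$, then there are lists
$T^1,\ldots,T^m$, each consisting of $q$ vectors in $\FF_2^d$, such that
whenever $S\subseteq\FF_2^{5d}$ and $1\le|S|\le m$, some $T^i$ does not fit
$\Gamma_{S,j}$.
\end{lemma}
\begin{proof}
Choose the lists independently, using Construction~\ref{con:list}.  For fixed
$S$, Corollary~\ref{cor:fit} shows that all of them fit $\Gamma_{S,j}$ with
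probability at most $2^{-10dm}$.  There are at most $2^{5dm}$ choices for $S$.
\end{proof}

We use two graphs associated with a list.  The second is obtained by replacing
the vertices of the first with trees to reduce the degree.

\begin{construction}\label{con:pieces}
Given a list $T$ of $q$ vectors in $\FF_2^d$, append the zero vector and the $d$
standard basis vectors to obtain $t_1,\ldots,t_N$, where $N=q+d+1$.

Let $B(T)$ be the graph with vertex set $\FF_2^d\times\FF_2$ in which $(x,0)$ is
adjacent to $(x+t_i,1)$ for all $x$ and $i$.  This graph is bipartite, and the
appended vectors make it connected.  The identity map is a labeling with at
most $N$ colors, so $p(B(T))\le N$.

Next let $\ell=\CL{\lg N}$.  Let $Y$ be the complete binary tree of depth
$\ell$, with root $y_0$, and let $y_1,\ldots,y_N$ be distinct leaves of $Y$.
Note that $|V(Y)|<4N$.  The graph $B^*(T)$ has vertex set
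$\FF_2^d\times\FF_2\times V(Y)$.  It has a copy of $Y$ on the vertices
$(x,\sigma,y)$ for each fixed $(x,\sigma)$, and it has an edge joining
$(x,0,y_i)$ to $(x+t_i,1,y_i)$ for all $x$ and all $i\in[N]$.

The graph $B^*(T)$ is connected, its maximum degree is $3$, and the copies of
$y_0$ have degree $2$.  It is bipartite, since $\sigma$ plus the depth of $y$
changes parity along every edge.  Given any labeling $\lambda$ of $Y$, the map
$(x,\sigma,y)\mapsto(x,\sigma,\lambda(y))$ is a labeling of $B^*(T)$ with at most
$N+|E(Y)|$ colors.  Hence $p(B^*(T))\le5N$.
\end{construction}

We begin with the simpler of the two applications.

\bigskip
\noindent
{\bf Theorem~\ref{thm:order}.}
For every sufficiently large $n$, there is a connected bipartite graph $G$
with $n$ vertices such that $p(G)\le(\lg n)^{4\lg\lg n}$ and
$\spec(G)>\sqrt n/5$.

\begin{proof}
Let $d$ be the largest integer with $2^{d-1}(2^{d+1}+1)\le n$, and let
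$m=2^{d-1}$.  We have $n<2^d(2^{d+2}+1)\le25m^2$, so $m>\sqrt n/5$.  Also
$\binom n2<2^{5d}$ when $n$ is large.

Take $T^1,\ldots,T^m$ from Lemma~\ref{lem:lists} with $j=1$.  Form $G$ as in
Lemma~\ref{lem:chain} from $B(T^1),\ldots,B(T^m)$ and a path with $n-m2^{d+1}$
vertices.  The graph $G$ is connected and bipartite, with $n$ vertices.  Since
$d\le\lg n$, Lemma~\ref{lem:chain} and~\eqref{eq:length} yield
\[
p(G)\le q+d+2+\CL{\lg n}\le(\lg n)^{4\lg\lg n}.
\]

Suppose that $\spec(G)\le m$.  By Lemma~\ref{lem:project}, $G$ has a labeling
$F$ in $\FF_2^{5d}$ whose set $S$ of colors has size at most $m$.  For each $i$,
restrict $F$ to $B(T^i)$, and let $f(x)=F(x,0)$ and $g(x)=F(x,1)$.  These maps
are injective, and $f(x)+g(x+t)\in S$ for every entry $t$ of $T^i$.  Thus every
$T^i$ fits $\Gamma_{S,1}$, which contradicts the choice of the lists.
\end{proof}

\medskip
\noindent
{\bf Theorem~\ref{thm:main}.}
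For every sufficiently large $k$, there is a bipartite graph $G$ with maximum
degree $3$ such that $p(G)=k$ and $\lg\lg\spec(G)\ge\frac12\sqrt{\lg k}$.

\begin{proof}
Let $d=\CL{2^{0.55\sqrt{\lg k}}}$.  With $N$ and $\ell$ as in
Construction~\ref{con:pieces}, let $j=2\ell+1$ and $m=\FL{2^{(d-1)/j}}$.
By~\eqref{eq:length} we have $j=O((\lg d)^2)$, so for large $k$,
\[
\lg\lg m=\lg d-O(\lg\lg d)\ge\tfrac12\sqrt{\lg k}.
\]

Take $T^1,\ldots,T^m$ from Lemma~\ref{lem:lists}.  Form $G_0$ as in
Lemma~\ref{lem:chain} from $B^*(T^1),\ldots,B^*(T^m)$ and a path with $m$
vertices, attaching each piece at a copy of $y_0$.  The graph $G_0$ is connected
and bipartite, with maximum degree $3$.  Since $m\le2^{d/3}$ and $N=2^{o(d)}$,
it has at most $2^{2d}$ vertices.  By Lemma~\ref{lem:chain}
and~\eqref{eq:length},
\[
\lg p(G_0)\le\lg(5N+1+d)\le(3+o(1))(0.55)^2\lg k<\lg k.
\]

Suppose that $\spec(G_0)\le m$.  By Lemma~\ref{lem:project}, $G_0$ has a
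labeling $F$ in $\FF_2^{5d}$ whose set $S$ of colors has size at most $m$.  For
each $i$, restrict $F$ to $B^*(T^i)$, and let $f(x)=F(x,0,y_0)$ and
$g(x)=F(x,1,y_0)$.  For every entry $t$ of $T^i$, a path of length $2\ell+1$
joins $(x,0,y_0)$ to $(x+t,1,y_0)$.  Hence $f(x)+g(x+t)$ is a sum of $j$ members
of $S$.  Now every $T^i$ fits $\Gamma_{S,j}$, which contradicts the choice of the
lists.  Therefore $\spec(G_0)>m$.

Finally, lengthen the path in $G_0$ by one vertex at a time.  Each step
increases $p$ by at most $1$, since the new edge can receive a new color.  Also
$p$ grows without bound as the path grows.  Hence we reach a graph $G$ with
$p(G)=k$.  This graph is bipartite with maximum degree $3$, and
$\spec(G)\ge\spec(G_0)>m$.
\end{proof}

\section{Planar graphs}\label{sec:planar}

In this section we prove Theorem~\ref{thm:planar}.  Since components can share
colors, we may assume that $G$ is connected.  Throughout, $G$ is a connected
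planar graph with $n$ vertices and maximum degree $D\ge2$, and distances between
vertices are measured in $G$.  All implied constants are absolute.

We use two known results.  The first states that planar graphs have
Assouad--Nagata dimension at most $2$.

\begin{theorem}[\cite{BBEGLPS,JL}]\label{thm:cover}
There is a positive integer $c$ with the following property.  For every
connected planar graph and every positive integer $r$, the vertices can be
partitioned into \emph{clusters}, and the clusters into three \emph{classes}, so
that vertices in one cluster are at distance at most $cr$ and distinct clusters
in one class are at distance more than $r$.
\end{theorem}

A \emph{tree-partition} of a graph partitions its vertices into \emph{bags}
indexed by the nodes of a tree, so that the endpoints of each edge lie in equal
or adjacent bags.  A planar graph of radius $s$ has treewidth at most
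$3s+1$~\cite{RS}.  Distel and Wood~\cite{DW} proved that a graph with treewidth
$w$ and maximum degree $D$ has a tree-partition with bags of size $O(wD)$ whose
tree has maximum degree $O(D)$.  Combining these facts gives the second result.

\begin{theorem}[\cite{DW,RS}]\label{thm:treepart}
A planar graph with radius at most $s$ and maximum degree at most $D$ has a
tree-partition with bags of size $O(sD)$ whose tree has maximum degree $O(D)$.
\end{theorem}

Our labeling has nine main components, each taking only $D^{O(1)}\lg n$
differences along edges.  To keep these numbers from all multiplying together,
we arrange that few components change along any one edge.  Let $\rho=300c+100$.

\begin{lemma}\label{lem:stagger}
There are maps $\pi_1,\ldots,\pi_9\st V(G)\to V(G)$, each moving every vertex a
distance at most $\rho$, such that each edge $uv$ satisfies
$\pi_j(u)\ne\pi_j(v)$ for at most two values of $j$.  If $D\le3$, then the maps
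can be chosen so that there is at most one such value.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:cover} with $r=300$, and choose a \emph{center} in each
cluster.  Let $\delta_i(v)$ be the distance from $v$ to the nearest cluster in
class $i$ (infinite if the class is empty).  For $j\in[9]$, choose any sets
$X_j$ and $Y_j$ such that
\begin{align*}
\{v\st\delta_1(v)\le10j\}&\subseteq X_j\subseteq\{v\st\delta_1(v)\le10j+4\},\\
\{v\st\delta_2(v)\le10j\}&\subseteq Y_j\subseteq\{v\st\delta_2(v)\le10j+4\}.
\end{align*}
An edge \emph{leaves} a set if the set contains exactly one of its endpoints.
Each edge leaves at most one set $X_j$ and at most one set $Y_j$.

If $v\in Y_j$, then let $\pi_j(v)$ be the center of the nearest cluster in class
$2$.  If $v\in X_j-Y_j$, then let it be the center of the nearest cluster in
class $1$.  Otherwise $v$ lies in a cluster of class $3$, and we let $\pi_j(v)$
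be its center.  No vertex moves farther than $300c+94$.  Because clusters in one
class are more than $300$ apart, $\pi_j(u)=\pi_j(v)$ whenever the edge $uv$
leaves neither $X_j$ nor $Y_j$.  This proves the first statement.

When $D\le3$, we choose the sets more carefully.  Let
$X_j^0=\{v\st\delta_1(v)\le10j\}$, let $M_j$ be the set of vertices outside
$X_j^0$ having at least two neighbors in $X_j^0$, and let $X_j=X_j^0\cup M_j$.
A vertex of $M_j$ lies on at most one edge leaving $X_j$, and a vertex outside
$X_j$ has at most one neighbor in $X_j^0$.  Thus a path formed by edges leaving
$X_j$ has no internal vertex in $M_j$ and has at most one vertex in $X_j^0$.
Such a path has length at most $4$.

Let $J$ be the graph formed by the edges that leave some $X_j$.  Edges leaving
different sets $X_j$ share no endpoints, so every component of $J$ has diameter
at most $4$.  Obtain $Y_j$ from $\{v\st\delta_2(v)\le10j\}$ by adding all
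components of $J$ that meet this set.  Now no edge of $J$ leaves any $Y_j$, so
each edge of $G$ leaves at most one of the eighteen sets.
\end{proof}

We next construct nine maps that distinguish distant vertices even after their
arguments are perturbed.  The truncation in the proof is a version of the usual
method for embedding spaces of finite Assouad--Nagata dimension in products of
trees (see~\cite{LS}).

\begin{lemma}\label{lem:nine}
If $\lg n\ge6\rho$, then there are maps $h_1,\ldots,h_9$ from $V(G)$ to vector
spaces over $\FF_2$ with the following properties.
\begin{enumerate}
\item[(a)] For each $j$, the sum $h_j(u)+h_j(v)$ takes at most $D^{O(1)}\lg n$
values over all pairs $u,v$ at distance at most $2\rho+1$.
\item[(b)] If for each $j$ there are vertices $u_j$ and $v_j$ within distance
$\rho$ of $u$ and $v$, respectively, such that $h_j(u_j)=h_j(v_j)$, then $u$ and
$v$ are at distance at most $2\rho$.
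\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=\CL{\lg n}$, and apply Theorem~\ref{thm:cover} with $r=2b$.  We define
three maps for each class.  Fix a class, and let $\delta(v)$ be the minimum of
$b$ and the distance from $v$ to the clusters in that class.  If $\delta(v)<b$,
then exactly one of these clusters is at distance less than $b$ from $v$; we say
that $v$ is \emph{near} it.  Adjacent vertices with $\delta<b$ are near the same
cluster.

Give the clusters distinct binary names of length $b$.  For a cluster $Z$,
choose $z\in Z$, and let $G_Z$ be the subgraph induced by the vertices within
distance $(2c+1)b$ of $z$.  It contains all vertices near $Z$.  Take a
tree-partition of $G_Z$ from Theorem~\ref{thm:treepart}, rooted at the bag
containing $z$.  Each nonempty bag has depth at most $(2c+1)b$.  By numbering the
children of each node, we give each bag an \emph{address}, which is a word over
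an alphabet of size $O(D)$ whose length is the depth of the bag.

For $v$ near $Z$, let $w(v)$ be the name of $Z$ followed by the address of the
bag containing $v$.  This word has length at most $(2c+2)b$.  Obtain $w^*(v)$ by
deleting all letters after position $(4c+4)(b-\delta(v))$.  When $\delta(v)=b$,
let $w^*(v)$ be empty.  Note that $w^*(v)=w(v)$ if $\delta(v)\le b/2$.  For
adjacent vertices $u$ and $v$, one of $w^*(u)$ and $w^*(v)$ is a prefix of the
other, and their lengths differ by at most $4c+4$.

The first map encodes $w^*(v)$ as a vector with one coordinate for each pair
consisting of a position and a letter.  For vertices at distance at most
$2\rho+1$, the two words arise from a common prefix by appending $O(1)$ letters
to each.  The sum of their encodings is determined by the length of the prefix
and the appended letters.  Hence (a) holds for this map.

The second map records $\delta(v)$.  The third is a vertex coloring in which
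distinct vertices near the same cluster receive distinct colors whenever their
bags are within distance $4\rho$ in the tree.  Greedy coloring uses at most
$D^{O(1)}b$ colors.  A set of $a$ values can be encoded injectively in a vector
space with fewer than $2a$ elements, so (a) holds for these two maps as well.

For (b), consider the class whose cluster $Z$ contains $u$, and call its maps
$h_1,h_2,h_3$.  Since $\delta(v_2)=\delta(u_2)\le\rho$, we have
$\delta(v)\le2\rho$.  Hence every vertex within distance $\rho$ of $u$ or $v$
satisfies $\delta\le3\rho\le b/2$.  Now $h_1(u_1)=h_1(v_1)$ yields
$w(u_1)=w(v_1)$, so $u_1$ and $v_1$ are near $Z$ and lie in the same bag.
Walks of length at most $2\rho$ through vertices near $Z$ join $u_1$ to $u_3$ and
$v_1$ to $v_3$.  Thus the bags containing $u_3$ and $v_3$ are within distance
$4\rho$.  Since $h_3(u_3)=h_3(v_3)$, we obtain $u_3=v_3$.  Therefore $u$ and $v$
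are at distance at most $2\rho$.
\end{proof}

\medskip
\noindent
{\bf Theorem~\ref{thm:planar}.}
There is a constant $C$ such that every $n$-vertex planar graph $G$ with
maximum degree $D\ge2$ satisfies $\spec(G)\le D^C\lg^2n$.  If $D\le3$, then
$\spec(G)\le C\lg n$.

\begin{proof}
Since $\spec(G)<2n$, we may assume that $\lg n\ge6\rho$.  Greedily color the
vertices with at most $D^{2\rho+1}$ colors so that distinct vertices within
distance $2\rho$ have distinct colors.  Encode this coloring as a map $h_0$ into
a vector space with at most $2D^{2\rho+1}$ elements.  Using the maps from
Lemmas~\ref{lem:stagger} and~\ref{lem:nine}, let
\[
F(v)=\bigl(h_0(v),\,h_1(\pi_1(v)),\,\ldots,\,h_9(\pi_9(v))\bigr).
\]
If $F(u)=F(v)$, then $u$ and $v$ are within distance $2\rho$, by
Lemma~\ref{lem:nine}(b).  Since also $h_0(u)=h_0(v)$, we have $u=v$.  Thus $F$ is
a labeling.

For an edge $uv$, the vertices $\pi_j(u)$ and $\pi_j(v)$ are within distance
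$2\rho+1$.  By Lemma~\ref{lem:nine}(a), each of the last nine entries of
$F(u)+F(v)$ lies in a fixed set of size at most $D^{O(1)}\lg n$.  By
Lemma~\ref{lem:stagger}, at most two of these entries are nonzero, and at most
one is nonzero when $D\le3$.  The first entry takes $D^{O(1)}$ values.  Hence
$F$ has at most $D^{O(1)}\lg^2n$ colors, and it has $O(\lg n)$ colors when
$D\le3$.
\end{proof}

Since $\spec(G)\ge\CL{\lg n}$ for connected $G$, the bound for $D\le3$ has the
correct order of magnitude.  We do not know whether the second logarithmic
factor is needed for any fixed $D\ge4$.

\end{document}
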